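\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vt}{\vartheta}
\newcommand{\hh}{\tfrac12}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Long-range Ising antiferromagnets]{Ground States of Long-Range Ising Antiferromagnets on Planar Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B20, 42A05. Secondary 33E05, 41A29}
\keywords{Gaussian, theta function, minorant, Ising model, triangular lattice, stripes.}

\begin{abstract}
We determine the ground states of the antiferromagnetic Ising model on every lattice in the plane, for every interaction that is a completely monotone function of the squared distance. They are explicit stripe configurations and do not depend on the interaction. In particular, we prove the numerically predicted stripe order on the triangular lattice for all the potentials $r^{-s}$ with $s>0$, among them the Coulomb, dipolar and van der Waals potentials. The proof rests on a sharp trigonometric minorant for the theta function of an arbitrary positive definite binary quadratic form, followed by Gaussian subordination. We also obtain a stability estimate, and we treat the logarithmic potential and the lattice gas at half filling.
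\end{abstract}

\maketitle

\numberwithin{equation}{section}

\section*{Introduction}

An {\it Ising configuration} on a lattice $\Lambda\subset\R^2$ is a function $\sigma:\Lambda\to\{-1,1\}$. Given a potential $f:(0,\infty)\to\R$, the ground state problem asks for the configurations that minimize the energy per site
\begin{equation}\label{energy0}
\frac12\sum_{x\in\Lambda\setminus\{0\}} f(|x|)\,\bigl\langle\sigma(y)\sigma(y+x)\bigr\rangle,
\end{equation}
where the brackets denote the mean value over $y\in\Lambda$. We are interested in positive potentials of infinite range, such as $f(r)=r^{-s}$. Then every pair of spins would like to disagree, and this cannot be arranged. One may also read (\ref{energy0}) as the energy of a crystal of unit charges, or of a repulsive lattice gas in which half of the sites are occupied.

The question of the best distribution of charges on a fixed lattice goes back to M.~Born \cite{Born}. If the condition $\sigma=\pm1$ is relaxed to $\langle\sigma^2\rangle=1$, as in the method of Luttinger and Tisza \cite{LT}, it only remains to minimize the Fourier series of the potential. In this way B\'etermin and Kn\"upfer \cite{BK} proved that alternating charges are optimal on rectangular lattices, for completely monotone potentials. On the triangular lattice they solved the relaxed problem with the help of a theorem of Baernstein \cite{Bae}. There the minimizer has charges of unequal size, and it gives no answer for Ising spins.

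The triangular antiferromagnet is the standard example of a frustrated system. Wannier \cite{Wan} showed in 1950 that with nearest neighbor interactions its ground states have positive entropy. A repulsion between second neighbors selects straight stripes; see Metcalf \cite{Met}, Korshunov \cite{Kor}, and the recent work of Jiang and Hou \cite{JH} on odd tori. Stripes are also expected for power laws, on the basis of the numerical studies of Smerald, Korshunov and Mila \cite{SKM} and of Koziol, Duft, Morigi and Schmidt \cite{KDMS}, and they have been observed in electron crystals at half filling \cite{Jin}. To our knowledge no proof has been given for the Coulomb, dipolar or van der Waals potential ($s=1,3,6$).

Stripes have been established in models of a different kind, where the repulsion competes with a short-range attraction, by Giuliani, Lebowitz and Lieb \cite{GLL}, Giuliani and Seiringer \cite{GS} and Reggiani \cite{Reg}. For particles that move freely in the plane, a proof of the universal optimality of the triangular lattice, conjectured by Cohn and Kumar \cite{CK}, appears in \cite{OA}. That result does not settle our problem, since the triangular lattice has no triangular sublattice of index two.

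Here we solve the ground state problem on every planar lattice, for every completely monotone function of the squared distance. If $v_1,v_2$ is a basis of $\Lambda$ that realizes the successive minima, then
\begin{equation*}
\sigma(mv_1+nv_2)=\pm(-1)^{m+n}
\end{equation*}
is a ground state, and every periodic ground state is of this form.

We take our strategy from the work of Carneiro, Littmann and Vaaler \cite{CLV} on the Beurling-Selberg extremal problem. They find a one-sided approximation to the Gaussian, and to its theta function, whose points of contact do not depend on the width of the Gaussian. They then integrate the non-negative {\it difference} with respect to the width. A similar reduction to Gaussians is basic in \cite{CK} and \cite{BK}.

The exposition has three parts. In the first we minorize the theta function of a binary quadratic form by a trigonometric polynomial with seven frequencies, with contact at half periods. In the second we observe that this polynomial measures the density of triangles with three equal spins, so that a sharp bound for Gaussian potentials follows. (Adding such triangle inequalities to a spectral bound is a familiar device in combinatorial optimization \cite{PR}.) Integration then gives the main result, Theorem \ref{main}. The third part deals with particular potentials. We consider zero temperature and zero external field throughout.

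\section*{Part I: The Gaussian}

\section{The Extremal Problem for the Theta Function}

Let $p_1\ge p_2\ge p_3\ge0$ with $p_2>0$. Every positive definite binary quadratic form is equivalent over $\Z$ to one of the forms
\begin{equation}\label{form}
Q(n)=p_1n_1^2+p_2n_2^2+p_3(n_1+n_2)^2 .
\end{equation}
On the torus $\T^2=(\R/2\pi\Z)^2$ we define
\begin{align*}
\Theta(u)&=\sum_{n\in\Z^2}e^{-Q(n)}e^{in\cdot u},\\
g(u)&=1+\cos u_1+\cos u_2+\cos(u_1-u_2).
\end{align*}
The polynomial $g$ takes both signs, and it vanishes at the half periods
\begin{equation*}
h_1=(\pi,0),\qquad h_2=(0,\pi),\qquad h_3=(\pi,\pi).
\end{equation*}
We put $Z=\{h_j: p_j=p_3\}$. This set does not change when $Q$ is multiplied by a positive constant.

For $p>0$ we also need the theta function of one variable and its product expansion (see \cite[Chapter XXI]{WW}),
\begin{equation}\label{product}
\vt_p(t)=\sum_{n=-\infty}^{\infty}e^{-pn^2}e^{int}=\vt_p\bigl(\tfrac{\pi}{2}\bigr)\prod_{m=1}^{\infty}\bigl(1+a_m(p)\cos t\bigr),
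\end{equation}
where $a_m(p)=\sech\bigl((2m-1)p\bigr)$. We write
\begin{equation*}
c(p)=\sum_{m=1}^{\infty}a_m(p).
\end{equation*}
The polynomial $\vt_p(\frac{\pi}{2})\{1+c(p)\cos t\}$ is the extremal minorant of degree one for $\vt_p$, in the sense of \cite{CLV}. The slope of our minorant is formed from two of these slopes. We set
\begin{equation}\label{kappa}
\kappa=\hh\, c\bigl(p_1+\hh p_2\bigr)\,c\bigl(\hh p_2\bigr)\quad\text{if } p_3>0,\qquad \kappa=0\quad\text{if } p_3=0,
\end{equation}
and we introduce the difference function
\begin{equation}\label{diff}
D(u)=\Theta(u)-\Theta(h_3)\bigl\{1+\kappa g(u)\bigr\}.
\end{equation}

\begin{theorem}\label{minorant}
We have $D(u)\ge0$ for all $u\in\T^2$, with equality if and only if $u\in Z$. At each point of $Z$ the Hessian of $D$ is positive definite.
\end{theorem}

The point $h_3$ need not be a minimum of $\Theta$; when $p_1=p_2=p_3$ it is a saddle point. We prove the theorem first for $p_2=p_3$, where $\Theta$ is a sum of two infinite products, and then we decrease $p_3$.

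\section{Estimates in One Variable}

By (\ref{product}), the function $\vt_p$ is positive, even, and strictly decreasing on $[0,\pi]$. For $t$ and $b$ in $[0,\pi]$, the point $t-b$ is at least as close to $2\pi\Z$ as $t+b$ is, and therefore
\begin{equation}\label{closer}
\vt_p(t-b)\ge\vt_p(t+b).
\end{equation}
A comparison of the factors in (\ref{product}) also shows that
\begin{equation}\label{ratio}
\vt_p/\vt_{p'}\ \text{ is strictly decreasing on $[0,\pi]$ if } p<p'.
\end{equation}
With the abbreviations
\begin{equation}\label{abbrev}
z=-\cos t,\quad w_m=\frac{a_m(p)}{1-a_m(p)z},\quad W=\sum_m w_m,\quad W_2=\sum_{m\ne n}w_mw_n,
\end{equation}
two differentiations of (\ref{product}) give
\begin{equation}\label{second}
\vt_p''(t)/\vt_p(t)=zW+(1-z^2)W_2 .
\end{equation}

\begin{lemma}\label{lemc}
{\rm (i)} We have $\kappa\le c(p_1)c(p_2)$.

{\rm (ii)} If $-\cos t\ge 2^{-1/2}$, then $\vt_p''(t)/\vt_p(t)\ge c(p)^2$.
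\end{lemma}

\begin{proof}
Let $\tau(p)=\sum_{n\in\Z}e^{-p(n+\frac12)^2}$. We use the classical identities
\begin{equation}\label{jacobi}
c(p)=\hh\tau(2p)^2=\frac{\pi}{4p}\,\vt_{\pi^2/(2p)}(\pi)^2,\qquad \tau(p)^2=2\tau(2p)\,\vt_{2p}(0).
\end{equation}
They are, in this order, the Fourier series of Jacobi's function cn at the origin, the Poisson summation formula, and Landen's transformation \cite[Chapters XXI and XXII]{WW}. Now
\begin{equation*}
e^{p/2}\tau(2p)=\sum_{n\in\Z}e^{-2p(n^2+n)}=\sum_{n\in\Z}e^{-2pn^2}\cosh 2pn .
\end{equation*}
The first series shows that $e^pc(p)$ is decreasing, so that $c(p_1+\hh p_2)\le e^{-p_2/2}c(p_1)$. The second shows that $\vt_{2p}(0)\le e^{p/2}\tau(2p)$, so that
\begin{equation*}
c(\hh p_2)=\tau(2p_2)\,\vt_{2p_2}(0)\le 2e^{p_2/2}c(p_2).
\end{equation*}
The product of these two bounds is (i).

The function $\vt_s(\pi)=\prod_m(1-e^{-2ms})(1-e^{-(2m-1)s})^2$ increases with $s$. By (\ref{jacobi}), $pc(p)$ is therefore decreasing, that is, $-c'(p)\ge c(p)/p$. From the heat equation $\vt_p''=\partial_p\vt_p$, the product (\ref{product}), and (\ref{second}) at $t=\pi/2$, we obtain for $z\ge0$
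\begin{equation*}
\frac{\vt_p''(t)}{\vt_p(t)}=c(p)^2-\sum_m a_m(p)^2-\sum_m\frac{a_m'(p)\,z}{1-a_m(p)z}
\ge c(p)^2-\frac{c(p)}{\cosh p}+\frac{z\,c(p)}{p}.
\end{equation*}
As $\cosh p\ge1+\hh p^2\ge\sqrt2\,p$, this proves (ii).
\end{proof}

Next we fix $\delta\in[0,\pi]$ and study the quotient
\begin{equation}\label{quot}
r(t)=\frac{\vt_p(t-\delta)}{\vt_p(t)}=U(t)+V(t)=R(t)e^{\omega(t)}.
\end{equation}
Here $U$ and $R>0$ are even and $V$ and $\omega$ are odd, so that $U=R\cosh\omega$ and $V=R\sinh\omega$. The following inequalities come from the addition formula for theta functions, which was used for a related purpose by Regev and Stephens-Davidowitz \cite{RS}.

\begin{lemma}\label{lemq}
Let $\gamma=-\vt_p'(\delta)/\vt_p(\delta)\ge0$. For $0<t\le\pi$ we have
\begin{equation*}
R'(t)\ge0,\qquad \omega(t)\ge0,\qquad \omega'(t)\le\frac{\omega(t)}{t}\le\gamma,\qquad U'(t)\ge\gamma V(t).
\end{equation*}
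\end{lemma}

\begin{proof}
Write $\vt=\vt_p$ and $\psi=\vt_{p/2}$. Multiplying the two series, and taking the sum and the difference of the indices as new indices, we get
\begin{equation}\label{addition}
2\,\vt(x+y)\,\vt(x-y)=\psi(x)\psi(y)+\psi(x+\pi)\psi(y+\pi).
\end{equation}
Hence
\begin{equation*}
R(t)^2=\frac{\vt(t+\delta)\vt(t-\delta)}{\vt(t)^2}=\frac{\psi(\delta)+\xi\,\psi(\delta+\pi)}{\psi(0)+\xi\,\psi(\pi)},\qquad \xi=\frac{\psi(t+\pi)}{\psi(t)}.
\end{equation*}
The quantity $\xi$ increases on $[0,\pi]$, and $\psi(\delta+\pi)\psi(0)\ge\psi(\delta)\psi(\pi)$. Thus $R'\ge0$. If we divide $\log R^2$ by $\delta^2$ and let $\delta\to0$, we see that $(\log\vt)''$ is non-decreasing on $[0,\pi]$.

The function $\omega(t)=\hh\log\vt(t-\delta)-\hh\log\vt(t+\delta)$ is non-negative on $[0,\pi]$ by (\ref{closer}). The same comparison of distances, applied to $(\log\vt)''$, shows that it is concave there. Since $\omega(0)=0$ and $\omega'(0)=\gamma$, the third assertion follows.

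For the last one, let $b_0=\hh\delta$ and $b_1=\hh\delta+\pi$. We use (\ref{addition}) and its derivative in $y$, at $x=t-\hh\delta$ and $y=\hh\delta$. This gives
\begin{equation}\label{wronsk}
2\vt(t)^2\bigl\{r'(t)-\gamma r(t)\bigr\}=d_0\,\psi(t-b_0)+d_1\,\psi(t-b_1),
\end{equation}
with $d_j=-\psi'(b_j)-\gamma\psi(b_j)$. We have $d_1\le0$ because $\psi'(b_1)\ge0$. The left side of (\ref{wronsk}) vanishes at $t=0$, and so $d_0\ge0$. By (\ref{closer}), the odd part of $\psi(t-b_0)$ is non-negative on $[0,\pi]$. Since $b_1-2\pi\in[-\pi,0]$, the odd part of $\psi(t-b_1)$ is non-positive there. The odd part of $r'-\gamma r$ is $U'-\gamma V$, which is therefore non-negative.
\end{proof}

\section{The Rhombic Case}

Let $(\alpha_m)$ and $(\beta_m)$ be summable sequences in $(0,1)$, and put
\begin{equation*}
A(X)=\prod_m(1+\alpha_mX)=\sum_{k\ge0}A_kX^k,\qquad B(Y)=\prod_m(1+\beta_mY)=\sum_{k\ge0}B_kY^k .
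\end{equation*}
All the coefficients are positive. We define
\begin{align}
P(X,Y)&=\hh\bigl\{A(X)B(Y)+A(-X)B(-Y)\bigr\},\label{defP}\\
F(X,Y)&=P(X,Y)-1-A_1B_1\,Y(X+Y).\label{defF}
\end{align}

\begin{lemma}\label{lemp}
If $-1\le X<0<Y\le1$ and $P(X,Y)\le1$, then $\partial_Y\bigl(Y^{-2}F\bigr)\le0$ at $(X,Y)$.
\end{lemma}

\begin{proof}
Write $A_\pm=A(\pm|X|)$, $B_\pm=B(\pm Y)$, $G_\pm=YB'(\pm Y)>0$, $a=A_1|X|$ and $b=B_1Y$. A direct computation gives $2F-Y\partial_YF=T(A_-,A_+,a)$, where
\begin{equation*}
T(\xi_1,\xi_2,\xi_3)=\xi_1\bigl(B_+-\hh G_+\bigr)+\xi_2\bigl(B_-+\hh G_-\bigr)+\xi_3b-2 .
\end{equation*}
We must show that $T(A_-,A_+,a)\ge0$.

Let $B_e=\hh(B_++B_-)$, $B_o=\hh(B_+-B_-)>0$ and $a_0=(B_e-1)/B_o$, so that
\begin{equation}\label{level}
\hh\bigl\{(1-a_0)B_++(1+a_0)B_-\bigr\}=1\ge P=\hh\bigl\{A_-B_++A_+B_-\bigr\}.
\end{equation}
We have $A_\pm\ge1\pm a$. Then (\ref{level}) implies first that $\epsilon=a-a_0\ge0$, and next that $1-a\le A_-\le1-a_0$. As $T$ is affine, and increasing in $\xi_2$, the number $T(A_-,A_+,a)$ is at least the smaller of
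\begin{align*}
T(1-a_0,1+a,a)&=T_0+\epsilon\bigl(B_-+\hh G_-+b\bigr),\\
T(1-a,1+a,a)&=T_0+\epsilon\sum_{k\ge3,\ k\text{ odd}}(k-2)B_kY^k,
\end{align*}
where $T_0=T(1-a_0,1+a_0,a_0)$. So it is enough to prove that $T_0\ge0$.

By the definition of $a_0$,
\begin{equation*}
B_oT_0=\hh(G_+B_-+G_-B_+)+b(B_e-1)-\hh(G_++G_-).
\end{equation*}
Let $y_m=\beta_mY$ and $C_m^\pm=\prod_{n\ne m}(1\pm y_n)$. Then $b=\sum y_m$, $G_\pm=\sum y_mC_m^\pm$, and $B_\pm=(1\pm y_m)C_m^\pm$ for each $m$. It follows that
\begin{align*}
B_oT_0&=\sum_m y_m\Bigl\{C_m^+C_m^--1+\hh y_m\bigl(C_m^+-C_m^-\bigr)\Bigr\}\\
&\ge\sum_m y_m\Bigl\{-\sum_{n\ne m}y_n^2+y_m\sum_{n\ne m}y_n\Bigr\}=0. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lemr}
Theorem \ref{minorant} is true when $p_2=p_3$.
\end{lemma}

\begin{proof}
Let $\mu=\hh p_2$ and $\eta=p_1+\hh p_2\ge3\mu$. Then $Q(n)=\eta n_1^2+\mu(n_1+2n_2)^2$, and
\begin{equation*}
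2\Theta(u)=\vt_\eta\bigl(u_1-\hh u_2\bigr)\vt_\mu\bigl(\hh u_2\bigr)+\vt_\eta\bigl(u_1-\hh u_2+\pi\bigr)\vt_\mu\bigl(\hh u_2+\pi\bigr).
\end{equation*}
We take $\alpha_m=a_m(\eta)$, $\beta_m=a_m(\mu)$, and
\begin{equation*}
X=\cos\bigl(u_1-\hh u_2\bigr),\qquad Y=\cos\hh u_2 .
\end{equation*}
Then $\Theta(u)=\Theta(h_3)P(X,Y)$, $g(u)=2Y(X+Y)$ and $2\kappa=A_1B_1$. Thus
\begin{equation*}
D(u)=\Theta(h_3)F(X,Y).
\end{equation*}
We may assume that $|u_2|\le\pi$, so that $Y\ge0$. The origin $X=Y=0$ corresponds to the two points $h_2$ and $h_3$. From (\ref{defP}) and (\ref{defF}),
\begin{equation}\label{taylor}
F(X,Y)=A_2X^2+(B_2-A_1B_1)Y^2+\sum_{\substack{j+k\ge4\\ j+k\text{ even}}}A_jB_kX^jY^k .
\end{equation}

{\it Step 1: $X\ge0$ or $Y=0$.} Suppose for a moment that $\eta=3\mu$, which means $p_1=p_2=p_3$. Then $\Theta(\pi+\epsilon,\pi)=\Theta(\pi,\pi+\epsilon)$. The coefficients of $\epsilon^2$ give $A_2=\frac14(A_2-A_1B_1+B_2)$, that is, $B_2-A_1B_1=3A_2>0$. Since $A_1$ decreases with $\eta$, we have $B_2-A_1B_1>0$ for all $\eta\ge3\mu$. Now (\ref{taylor}) shows that $F>0$ if $X\ge0$ or $Y=0$, except at the origin. It also shows that $D$ vanishes at $h_2$ and $h_3$ with positive definite Hessian.

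{\it Step 2: $-Y\le X<0$ and $\eta=3\mu$.} In this case $\Theta$ and $g$ are symmetric functions of the three points $0,u_1,u_2$ of the circle, invariant under a common rotation. If these points cut the circle into arcs of lengths $\ell_1,\ell_2,\ell_3$, then $g=-4\prod_j\cos\hh\ell_j$. Here $g\ge0$, so one of the arcs has length at least $\pi$. After a permutation and a rotation we may therefore assume that $0\le u_1\le u_2\le\pi$. Then $X$ and $Y$ are non-negative and Step 1 applies. These symmetries permute $h_1,h_2,h_3$ transitively. Hence in the present region $D$ is positive, apart from a zero at $h_1$ with positive definite Hessian.

{\it Step 3: $-Y\le X<0$ and $\eta>3\mu$.} We have
\begin{equation*}
\frac{\partial F}{\partial\alpha_m}=\frac X2\Bigl\{B(Y)\prod_{n\ne m}(1+\alpha_nX)-B(-Y)\prod_{n\ne m}(1-\alpha_nX)\Bigr\}-B_1Y(X+Y).
\end{equation*}
The expression in braces is positive, since $\beta_nY>\alpha_n|X|$ for all $n$. So this derivative is negative, and $F(X,Y)$ increases strictly with $\eta$ for fixed $\mu$. By Step 2 we get $F(X,Y)>0$.

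{\it Step 4: $0<Y<-X$.} Suppose that $F(X,Y_0)\le0$ for some $Y_0\in(0,-X)$. At any $Y\in(0,-X)$ with $F(X,Y)\le0$ we have $P(X,Y)<1$, by (\ref{defF}). According to Lemma \ref{lemp}, the function $Y^{-2}F(X,Y)$ is non-increasing near such a point. It is therefore non-positive and non-increasing on all of $[Y_0,-X]$. But $F(X,-X)\ge0$ by Steps 2 and 3. Hence the entire function $Y\mapsto F(X,Y)$ vanishes on an interval, and thus identically. This contradicts $F(X,0)>0$.
\end{proof}

\section{Proof of Theorem \ref{minorant}}

If $p_3=0$ then $\Theta(u)=\vt_{p_1}(u_1)\vt_{p_2}(u_2)$, and the theorem follows at once from (\ref{product}). In view of Lemma \ref{lemr} we may assume that $0<p_3<p_2$.

Let $u=h_3+(\delta_1,\delta_2)$ with $|\delta_j|\le\pi$, and let $N(t)$ be the even part of the function
\begin{equation*}
t\mapsto\frac{\vt_{p_1}(t-\delta_1)\,\vt_{p_2}(t-\delta_2)}{\vt_{p_1}(t)\,\vt_{p_2}(t)} .
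\end{equation*}
Termwise integration of the Fourier series gives the representation
\begin{equation}\label{triple}
\Theta(u)=\frac1\pi\int_0^\pi\vt_{p_3}(\pi-t)\,\vt_{p_1}(t)\,\vt_{p_2}(t)\,N(t)\dd t .
\end{equation}
Neither $N$ nor $\kappa$ depends on $p_3$. We will show that $N(t)-1-\kappa g(u)$ changes sign at most once. We write $r_j,U_j,V_j,R_j,\omega_j,\gamma_j$ for the quantities in (\ref{quot}) and Lemma \ref{lemq} that belong to $p=p_j$ and $\delta=|\delta_j|$. The next two lemmas do not use the order of $p_1$ and $p_2$, so the indices may be interchanged in their proofs.

\begin{lemma}\label{lemo}
If $\delta_1\delta_2\le0$, then $N$ is non-decreasing on $[0,\pi]$.
\end{lemma}

\begin{proof}
Here $N=R_1R_2\cosh(\omega_1-\omega_2)$. Consider a point $t>0$ at which, say, $\omega_1\ge\omega_2$. By Lemma \ref{lemq} we have $\omega_2'\le\omega_2/t\le\omega_1/t\le\gamma_1$ and $\omega_1'\le\gamma_1$. Using the other assertions of that lemma as well, we find that
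\begin{align*}
\frac{N'}{N}&=\frac{R_1'}{R_1}+\frac{R_2'}{R_2}+(\omega_1'-\omega_2')\tanh(\omega_1-\omega_2)\\
&\ge\frac{R_1'}{R_1}-(\gamma_1-\omega_1')\tanh\omega_1=\frac{U_1'-\gamma_1V_1}{U_1}\ge0. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lems}
Suppose that $\delta_1\delta_2>0$, and let $t_0=\hh(\pi+\min_j|\delta_j|)$. Then $N$ is non-decreasing on $[0,t_0]$, and $N\ge1+\kappa g(u)$ on $[t_0,\pi]$.
\end{lemma}

\begin{proof}
We may assume that $0<\delta_1\le\delta_2$. By (\ref{product}), $r_j$ is a product of factors $\{1+a\cos(t-\delta_j)\}/\{1+a\cos t\}$ with $0<a<1$. The derivative of such a factor has the sign of
\begin{equation*}
2\sin\bigl(\hh\delta_j\bigr)\cos\bigl(t-\hh\delta_j\bigr)+a\sin\delta_j ,
\end{equation*}
which is non-negative on $[0,t_0]$. Thus $r=r_1r_2$ is non-decreasing there, and by Lemma \ref{lemq} so is $R=R_1R_2$. Since $r\ge R$ and $2N=r+R^2/r$, the first assertion follows.

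Now write $s_j=\sin\hh\delta_j$, $k_j=\cos\hh\delta_j$ and $c_j=c(p_j)$. Then
\begin{equation}\label{gbound}
0\le g(u)=4s_1s_2(s_1s_2+k_1k_2)\le4s_1s_2 .
\end{equation}
Let $t_0\le t\le\pi$, so that $z=-\cos t\ge s_1$. By Lemma \ref{lemc}(i) it suffices to prove that $N(t)-1\ge c_1c_2\,g(u)$. We drop the index $j$ for the moment. In the notation (\ref{abbrev}),
\begin{equation*}
r(\pm t)=\prod_m\Bigl(1+2s^2z\,w_m\pm2sk\sqrt{1-z^2}\,w_m\Bigr).
\end{equation*}
When the product is expanded, all the terms of $U$ and of $V$ are non-negative. Keeping those of lowest order, we obtain
\begin{align}
U-1&\ge2s^2\Bigl\{zW+\bigl(s^2z^2+k^2(1-z^2)\bigr)W_2\Bigr\},\label{Ubound}\\
V&\ge2sk\sqrt{1-z^2}\;c .\label{Vbound}
\end{align}
The coefficient of $W_2$ in the braces lies between $z^2$ and $1-z^2$. We also note that
\begin{equation}\label{Nsplit}
N-1=(U_1-1)+U_1(U_2-1)+V_1V_2 .
\end{equation}

Suppose first that $z^2\ge\hh$. Then (\ref{Ubound}), (\ref{second}) and Lemma \ref{lemc}(ii) give $U_j-1\ge2s_j^2c_j^2$. By (\ref{Nsplit}) and (\ref{gbound}),
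\begin{equation*}
N-1\ge2s_1^2c_1^2+2s_2^2c_2^2\ge4c_1c_2s_1s_2\ge c_1c_2\,g(u).
\end{equation*}

Suppose next that $z^2\le\hh$. We have $W\ge c+z\sum a_m^2$ and $W_2\ge c^2-\sum a_m^2$, so that (\ref{Ubound}) gives
\begin{equation*}
U_j-1\ge2s_j^2\bigl(zc_j+z^2c_j^2\bigr).
\end{equation*}
Moreover $k_1^2\ge1-z^2$, and hence $U_1\ge V_1\ge2s_1c_1(1-z^2)$ by (\ref{Vbound}). We insert these bounds in (\ref{Nsplit}) and use $U_1\ge1$ and $z\ge s_1$. The result is
\begin{align*}
N-1&\ge2z^2\bigl(s_1^2c_1^2+s_2^2c_2^2\bigr)+2zs_2^2c_2U_1+V_1V_2\\
&\ge4z^2c_1c_2s_1s_2+4(1-z^2)c_1c_2\bigl(s_1^2s_2^2+s_1s_2k_1k_2\bigr).
\end{align*}
By (\ref{gbound}) this is again at least $c_1c_2\,g(u)$.
\end{proof}

We complete the proof with the simplest case of the variation diminishing principle \cite{Kar}. Let
\begin{equation*}
\Psi(t)=\vt_{p_2}(\pi-t)\,\vt_{p_1}(t)\,\vt_{p_2}(t)\bigl\{N(t)-1-\kappa g(u)\bigr\},\qquad \rho(t)=\frac{\vt_{p_3}(\pi-t)}{\vt_{p_2}(\pi-t)} .
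\end{equation*}
By Lemmas \ref{lemo} and \ref{lems} there is a point $t_*\in[0,\pi]$ such that $\Psi\le0$ on $[0,t_*)$ and $\Psi\ge0$ on $(t_*,\pi]$. By (\ref{ratio}), $\rho$ is strictly increasing on $[0,\pi]$. Let $D^*$ denote the difference function (\ref{diff}) for the parameters $(p_1,p_2,p_2)$. It is non-negative by Lemma \ref{lemr}. We apply (\ref{triple}) at $u$ and at $h_3$, for both sets of parameters, and get
\begin{equation}\label{compare}
D(u)-\rho(t_*)D^*(u)=\frac1\pi\int_0^\pi\bigl\{\rho(t)-\rho(t_*)\bigr\}\Psi(t)\dd t\ge0 .
\end{equation}
If $u\ne h_3$ then $N(0)<1<N(\pi)$. So $\Psi$ is not identically zero, and $D(u)>0$. Finally, (\ref{compare}) gives $D\ge\rho(0)D^*$ on $\T^2$, and both sides vanish at $h_3$. The Hessian of $D$ at $h_3$ is therefore positive definite. Since $Z=\{h_3\}$ in the present case, Theorem \ref{minorant} is proved.

\section*{Part II: Ground States}

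\section{Integration of the Parameter}

Every lattice $\Lambda\subset\R^2$ has an {\it obtuse superbase} \cite{CS}. This consists of a basis $v_1,v_2$ and the vector $v_3=-v_1-v_2$, such that the numbers
\begin{equation*}
p_1=-v_2\cdot v_3,\qquad p_2=-v_1\cdot v_3,\qquad p_3=-v_1\cdot v_2
\end{equation*}
are non-negative. We order the vectors so that $|v_1|\le|v_2|\le|v_3|$. Then $|v_1|$ and $|v_2|$ are the successive minima of $\Lambda$, and $p_1\ge p_2\ge p_3$. We identify $x=n_2v_1-n_1v_2$ with $n\in\Z^2$, so that $|x|^2$ is the form (\ref{form}). The configuration
\begin{equation*}
\chi_j(x)=e^{in\cdot h_j}
\end{equation*}
is constant along each lattice line parallel to $v_j$, and changes sign from one such line to the next. We call $\chi_j$ and $-\chi_j$ {\it optimal stripes} if $|v_j|=|v_3|$, that is, if $h_j\in Z$. There are two, four or six of them. On a rectangular lattice they are the two checkerboards.

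In order not to assume periodicity, we work with {\it states}, by which we mean translation invariant probability measures $\PP$ on $\{-1,1\}^\Lambda$. A periodic configuration is identified with the uniform measure on its translates. Let $C(x)$ be the expected value of $\sigma(0)\sigma(x)$ in the state $\PP$. We define
\begin{equation}\label{energy}
\E_f(\PP)=\liminf_{\epsilon\to0+}\ \frac12\sum_{x\in\Lambda\setminus\{0\}}f(|x|)\,e^{-\epsilon|x|^2}\,C(x).
\end{equation}
For a summable potential this is (\ref{energy0}). Otherwise the factor $e^{-\epsilon|x|^2}$ serves, as usual, to give a meaning to the lattice sum. For a finite set $\Omega\subset\Lambda$, let $d_\Omega(\PP)$ be the probability that $\sigma$ agrees on $\Omega$ with none of the optimal stripes.

\begin{theorem}\label{main}
Let $\Lambda$ be a lattice in $\R^2$. Let $\nu\ne0$ be a non-negative Borel measure on $(0,\infty)$ such that
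\begin{equation}\label{cm}
f(r)=\int_0^\infty e^{-\lambda r^2}\dd\nu(\lambda)
\end{equation}
is finite for all $r>0$. Then $\E_f(\chi_3)$ is finite, and for each finite set $\Omega\subset\Lambda$ there is a constant $b>0$ such that
\begin{equation}\label{stability}
\E_f(\PP)\ge\E_f(\chi_3)+b\,d_\Omega(\PP)
\end{equation}
for every state $\PP$. A state minimizes $\E_f$ if and only if it is concentrated on the optimal stripes.
\end{theorem}

By Bernstein's theorem, the potentials (\ref{cm}) are the non-zero completely monotone functions of $r^2$ that vanish at infinity. As in \cite{CLV}, the integral (\ref{cm}) need not converge for the method to work, because only differences have to be integrated. We call a periodic configuration {\it neutral} if its mean value is zero.

\begin{theorem}\label{neutral}
Let $\nu\ne0$ be a non-negative Borel measure on $(0,\infty)$ such that $\int_0^\infty\lambda e^{-\lambda r^2}\dd\nu(\lambda)$ is finite for all $r>0$, and let
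\begin{equation*}
f(r)=\int_0^\infty\bigl\{e^{-\lambda r^2}-e^{-\lambda}\bigr\}\dd\nu(\lambda).
\end{equation*}
Then, for each neutral periodic configuration on $\Lambda$, the limit in {\rm(\ref{energy})} exists and is finite. Among these configurations the minimizers of $\E_f$ are exactly the optimal stripes.
\end{theorem}

\section{Proofs of Theorems \ref{main} and \ref{neutral}}

We write $\E_\lambda$ for the energy that belongs to the Gaussian $e^{-\lambda r^2}$, and $\Theta_\lambda$, $\kappa_\lambda$, $D_\lambda$ for the objects of Part I that belong to the form $\lambda Q$. The correlation $C$ of a state $\PP$ is positive definite, and $C(0)=1$. Hence there is a probability measure $S$ on $\T^2$ with $C(x)=\int e^{in\cdot u}\dd S(u)$, and
\begin{equation}\label{spectral}
2\E_\lambda(\PP)+1=\int_{\T^2}\Theta_\lambda\dd S,\qquad 2\E_\lambda(\chi_j)+1=\Theta_\lambda(h_j).
\end{equation}
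Among any three spins two are equal. Therefore
\begin{equation*}
1+\sigma(0)\sigma(-v_2)+\sigma(0)\sigma(v_1)+\sigma(v_1)\sigma(-v_2)\ge0,
\end{equation*}
and the expected value of this inequality reads $\int g\dd S\ge0$. From (\ref{diff}) and (\ref{spectral}) we conclude that
\begin{equation}\label{gauss}
2\E_\lambda(\PP)-2\E_\lambda(\chi_3)=\int_{\T^2}D_\lambda\dd S+\kappa_\lambda\Theta_\lambda(h_3)\int_{\T^2}g\dd S\ge\int_{\T^2}D_\lambda\dd S .
\end{equation}
By Theorem \ref{minorant}, $D_\lambda(u)$ is at least a positive multiple of $\dist(u,Z)^2$.

Next we compare this with $d_\Omega(\PP)$. Since $d_\Omega$ increases with $\Omega$, we may assume that $\Omega$ contains the points $0,v_1,v_2,v_3$, which represent the classes of $\Lambda/2\Lambda$. Let $H\subset\C^\Omega$ be spanned by the restrictions of the optimal stripes. A vector in $H$ with entries $\pm1$ has sum zero over these four points, so it agrees there with some $\pm\chi_j$. As $\chi_1,\chi_2,\chi_3$ are linearly independent on these points, the vector is the restriction of an optimal stripe. Let $\Pi$ be the orthogonal projection onto $H^\perp$, and let $e_u=(e^{in\cdot u})_{n\in\Omega}$. There are finitely many sign vectors, and $\Pi e_u=0$ for $u\in Z$. Hence
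\begin{equation}\label{defect}
d_\Omega(\PP)\ll\int\bigl\|\Pi(\sigma|_\Omega)\bigr\|^2\dd\PP=\int_{\T^2}\|\Pi e_u\|^2\dd S(u)\ll\int_{\T^2}\dist(u,Z)^2\dd S(u),
\end{equation}
with implied constants that do not depend on $\PP$. Together, (\ref{gauss}) and (\ref{defect}) give
\begin{equation}\label{gaussfinal}
\E_\lambda(\PP)-\E_\lambda(\chi_3)\ge b(\lambda)\,d_\Omega(\PP)
\end{equation}
for all states, with $b(\lambda)>0$. We take the largest such $b(\lambda)$. It is an infimum of continuous functions of $\lambda$, and so it is Borel measurable.

Now let $f$ be given by (\ref{cm}). By Fubini's theorem, the expression under the lower limit in (\ref{energy}) equals $\int\E_{\lambda+\epsilon}(\PP)\dd\nu(\lambda)$. For a neutral periodic configuration $\sigma$, the measure $S$ has finite support, which does not contain $0$. The Poisson summation formula then shows that, for some $a>0$,
\begin{equation}\label{small}
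\E_\lambda(\sigma)+\hh=O\bigl(e^{-a/\lambda}\bigr)\quad\text{and}\quad\partial_\lambda\E_\lambda(\sigma)=O\bigl(e^{-a/\lambda}\bigr)\quad\text{as }\lambda\to0,
\end{equation}
while $\E_\lambda(\sigma)=O(e^{-a\lambda})$ as $\lambda\to\infty$. By dominated convergence,
\begin{equation}\label{value}
\E_f(\chi_3)=\lim_{\epsilon\to0+}\int_0^\infty\E_{\lambda+\epsilon}(\chi_3)\dd\nu(\lambda)=\int_0^\infty\E_\lambda(\chi_3)\dd\nu(\lambda),
\end{equation}
which is finite. We apply Fatou's lemma to the non-negative functions $\E_{\lambda+\epsilon}(\PP)-\E_{\lambda+\epsilon}(\chi_3)$, and then use (\ref{gaussfinal}). This yields
\begin{equation*}
\E_f(\PP)-\E_f(\chi_3)\ge d_\Omega(\PP)\int_0^\infty b(\lambda)\dd\nu(\lambda),
\end{equation*}
and (\ref{stability}) follows. A minimizing state has $d_\Omega(\PP)=0$ for every $\Omega$, so it is concentrated on the optimal stripes. Conversely, all such states have the same energy, because $\Theta_\lambda$ is constant on $Z$. This proves Theorem \ref{main}.

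In the situation of Theorem \ref{neutral}, the expression under the lower limit in (\ref{energy}) equals
\begin{equation*}
\int_0^\infty\bigl\{\E_{\lambda+\epsilon}(\sigma)-e^{-\lambda}\E_\epsilon(\sigma)\bigr\}\dd\nu(\lambda).
\end{equation*}
By (\ref{small}) the integrand is $O(\lambda)$ for $\lambda\le1$, and it decays exponentially for $\lambda\ge1$, uniformly in $0<\epsilon\le1$. So the limit exists and equals $\int\{\E_\lambda(\sigma)+\hh e^{-\lambda}\}\dd\nu(\lambda)$. Consequently
\begin{equation*}
\E_f(\sigma)-\E_f(\chi_3)=\int_0^\infty\bigl\{\E_\lambda(\sigma)-\E_\lambda(\chi_3)\bigr\}\dd\nu(\lambda),
\end{equation*}
and we finish with (\ref{gaussfinal}) as before.

\section*{Part III: Applications}

\section{Inverse Powers}

For $s>0$, the potential $r^{-s}$ has the form (\ref{cm}) with $\mathrm{d}\nu(\lambda)=\Gamma(s/2)^{-1}\lambda^{s/2-1}\dd\lambda$. So Theorem \ref{main} describes its ground states on every planar lattice. On the triangular lattice the energy has a closed form. Let $L_{-3}$ be the Dirichlet $L$-function of the non-principal character modulo $3$.

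\begin{corollary}
Let $\Lambda$ be the triangular lattice with minimal distance $1$, and let $f(r)=r^{-s}$ with $s>0$. Then every state satisfies
\begin{equation}\label{tri}
\E_f(\PP)\ge\bigl(2^{2-s}-1\bigr)\,\zeta\bigl(\tfrac s2\bigr)\,L_{-3}\bigl(\tfrac s2\bigr),
\end{equation}
where the right side is defined by continuity at $s=2$. Equality holds if and only if $\PP$ is concentrated on the six configurations $\pm\chi_1,\pm\chi_2,\pm\chi_3$.
\end{corollary}

\begin{proof}
All six stripes are optimal, and we only have to compute their energy. The sum $\chi_1+\chi_2+\chi_3$ equals $3$ on $2\Lambda$ and $-1$ elsewhere. For $s>2$ it follows that
\begin{equation*}
6\,\E_f(\chi_3)=\bigl(2^{2-s}-1\bigr)\sum_{x\in\Lambda\setminus\{0\}}|x|^{-s},
\end{equation*}
and the last sum has the classical value $6\zeta(s/2)L_{-3}(s/2)$. By (\ref{value}), $\E_f(\chi_3)$ is an analytic function of $s$ for $\Re s>0$. Hence it equals the right side of (\ref{tri}) for all $s>0$.
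\end{proof}

\section{Further Examples}

{\it Example 1}. Theorem \ref{main} applies to the screened potentials
\begin{equation*}
\frac{e^{-ar}}{r},\qquad \frac1r-\frac1{\sqrt{r^2+a^2}},\qquad (r^2+a^2)^{-s},
\end{equation*}
for $a>0$ and $s>0$, since each is a completely monotone function of $r^2$ that vanishes at infinity. Thus the screening length has no influence on the ground states.

\medskip

{\it Example 2}. With $\mathrm{d}\nu(\lambda)=(2\lambda)^{-1}\dd\lambda$ in Theorem \ref{neutral} we get $f(r)=-\log r$. On any planar lattice, the optimal stripes are therefore the only neutral periodic arrangements of unit charges with least two-dimensional Coulomb energy. The measures $\lambda^{-s/2-1}\dd\lambda$ give the same conclusion for $f(r)=1-r^{s}$ with $0<s<2$.

\medskip

{\it Example 3}. Let $f$ be a potential (\ref{cm}) that is summable on $\Lambda\setminus\{0\}$, and place a particle at each site where $\sigma=1$. If a state has particle density $\hh$, then the sites $0$ and $x$ are both occupied with probability $\frac14\{1+C(x)\}$. The interaction energy of the particles per site is thus $\frac14\E_f(\PP)$ plus a constant. It is least exactly when the particles fill every second lattice line parallel to a longest vector of the superbase. The same holds for the Coulomb potential $1/r$ in the presence of a neutralizing charge $-\hh$ at every site, which removes the constant.

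\end{document}
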